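\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Op}{\mathrm{Op}}

\title{The continuum limit of consistently discretized general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the consistent discretization of Gambini and Pullin
approximates vacuum general relativity in $3+1$ dimensions, with no
symmetry reduction. We consider analytic data on the three-torus that have
definite momentum and satisfy an open nondegeneracy condition. The sixteen
equations per lattice site then have an exact real solution with positive
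lapse, for a time independent of the lattice spacing. Along it the evolution
is a canonical transformation without constraints, and the solution
converges at first order to the vacuum space-time. We find the equation
obeyed by the lapse and shift that the lattice selects. For small parity
symmetric perturbations of any non-flat Kasner universe, convergence holds
for arbitrarily long times.
\end{abstract}

\section{Introduction}

A lattice version of a field theory is useful only if its solutions approach
those of the continuum as the lattice is refined. In general relativity one
must first ask whether it has solutions at all. If the lapse and shift are
prescribed, the discrete evolution equations do not in general preserve the
discrete constraints.

Gambini and Pullin proposed to discretize the action, keep all the resulting
equations, and count the lapse and shift among the unknowns
\cite{GaPu,DiGaPu}. In this \emph{consistent discretization} a time step is
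a canonical transformation and no constraints are left. Their review
\cite{review} builds on this a relational treatment of time and a mechanism
for decoherence. It leaves open whether the discrete theory approximates
general relativity outside a few models, and it points out that the
multipliers could be complex, negative or many-valued.

The evidence gathered on this question concerns special cases. Homogeneous
cosmologies were treated in \cite{cosmo} and linearized gravity in
\cite{mimetic}. The strongest result we know is the numerical study of a
reduced polarized Gowdy model by Gambini, Ponce and Pullin \cite{Gowdy},
which found convergence for about one crossing time. Uniform discretizations
\cite{uniform} were later introduced to gain control of the continuum limit.
They use a different evolution, and the argument for their limit applies
directly when the discrete constraints are first class, which generally
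fails on a spatial lattice. Time steps fixed by a discrete action go back to
Lee \cite{Lee}; see also \cite{KMO}. In Regge calculus the fixing of the
multipliers was noticed by Friedman and Jack \cite{FrJa} and related to
broken gauge symmetry by Bahr, Dittrich and H\"ohn \cite{BaDi,DiHo}. We know
of no proof of convergence for the consistent discretization of a nonlinear
gravitational model with local degrees of freedom.

Here we give such a proof for the full theory. We use the action of
\cite{DiGaPu,Gowdy}, forward in time and centered in space, and add nothing
to it. There are two difficulties. Since the continuum constraints are first
class, the equations for the multipliers degenerate in the limit. Moreover,
the lattice constraints do not close, and at short wavelengths the anomaly
can be as large as the terms that fix the multipliers. We deal with both
through an exact identity that turns the preservation of the constraints
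into an evolution equation for the lapse and shift.

The operator to be inverted in that equation is elliptic exactly when the
momentum $\pi^{ij}$ is definite. Bartnik and Fodor found the same condition
in the thin sandwich problem \cite{BaFo}. To iterate the time step we give
up a little analyticity at each step. This device comes from abstract
Cauchy--Kowalevski theory \cite{Ni}, and its use for difference schemes that
may be unstable is known from the work of Dahlquist, Hayakawa and Iso
\cite{Da,Ha,Iso}.

\section{The discrete theory and its limit}

Take a cubic lattice on $T^3=(\mathbb R/2\pi\mathbb Z)^3$ with an odd number
$L$ of sites per side. The spacing is $a=2\pi/L$ and the time step is
$h=\nu a$, with $\nu$ fixed as $a\to0$. With $U_\pm(x)=U(x\pm ae_j)$, put
\[
D_jU=\frac{U_+-U_-}{2a},\qquad M_jU=\frac{U_++U_-}{2},\qquad
\langle U,V\rangle=a^3\sum_xU\cdot V .
\]
The fields are $z=(q_{ij},\pi^{ij})$ and the multipliers are
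$\lambda=(N,\beta^i)$. We write $u=(z,\lambda)$. The constraints are the
usual ones with $\partial_j$ replaced by $D_j$,
\begin{align*}
\phi_0&=G(\pi,\pi)+2\Lambda\sqrt q-E^{ijkl}D_iD_jq_{kl}-F(Dq,Dq),\\
\phi_i&=-2D_j(q_{ik}\pi^{jk})+\pi^{jk}D_iq_{jk}.
\end{align*}
Here $E^{ijkl}=\sqrt q\,(q^{i(k}q^{l)j}-q^{ij}q^{kl})$, its inverse $G$ is
the DeWitt metric, and the $q$-dependent quadratic form $F$ is defined by
$\sqrt qR=E\,\partial\partial q+F(\partial q,\partial q)$. We use the same
letters for lattice objects and for their continuum counterparts.

The Lagrangian of one step is
\begin{equation}\label{action}
\mathcal L(n,n+1)=\langle\pi_n,q_{n+1}-q_n\rangle
-h\langle\lambda_n,\phi(z_n)\rangle .
\end{equation}
Define operators $Q$ and $P$, depending on $z$, by
$Q\lambda=\partial_\pi\langle\lambda,\phi\rangle$ and
$P\lambda=-\partial_q\langle\lambda,\phi\rangle$. Explicitly,
\begin{align*}
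(Q\lambda)_{kl}&=2N(G\pi)_{kl}+\beta^jD_jq_{kl}+q_{jk}D_l\beta^j
+q_{jl}D_k\beta^j,\\
(P\lambda)^{kl}&=D_iD_j(NE^{ijkl})+D_j(\beta^j\pi^{kl})-\pi^{jk}D_j\beta^l
-\pi^{jl}D_j\beta^k
-D_j\Big(N\frac{\partial F}{\partial(D_jq_{kl})}\Big)
-N\frac{\partial\phi_0}{\partial q_{kl}},
\end{align*}
where the last derivative is taken at fixed $\pi$, $Dq$ and $DDq$. Varying
the action gives sixteen equations per site,
\begin{equation}\label{eom}
q_{n+1}=q_n+hQ_n\lambda_n,\qquad
\pi_{n+1}=\pi_n+hP_{n+1}\lambda_{n+1},\qquad \phi(z_n)=0 .
\end{equation}
The momentum conjugate to $q_n$ is $\Pi_n=\pi_{n-1}$, so the last equation
relates two different instants. The continuum vacuum equations are
$\dot q=Q\lambda$, $\dot\pi=P\lambda$, $\phi=0$.

The derivatives of the constraints are the transposes $\phi_\pi=Q^*$ and
$\phi_q=-P^*$. The multipliers will be governed by the operator
\begin{equation}\label{B}
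B=Q^*P,\qquad B\lambda=\big(2G(\pi,P\lambda),\ \phi_i(q,P\lambda)\big).
\end{equation}
To find its principal part, freeze the coefficients and replace $D_j$ by
$i\xi_j$. The term of third order in $N$ cancels, because
\begin{equation}\label{bianchi}
E^{ijkl}\xi_i\xi_j\xi_k=0 .
\end{equation}
Two of the three second order terms in $\beta$ cancel each other. What
remains at second order is block triangular in $(N,\beta)$,
\begin{equation}\label{symbol}
b_2=\begin{pmatrix}-2\pi^{kl}\xi_k\xi_l&0\\
*&-2\pi^{kl}\xi_k\xi_l\,q_{ij}\end{pmatrix}.
\end{equation}
Thus $B$ is elliptic if and only if $\pi^{ij}$ is definite.

Centered differences have doublers, so $B$ has eight continuum limits, one
for each $s\in\{\pm1\}^3$. We obtain $B^s$ from (\ref{B}) by replacing $D_j$
with $s_j\partial_j$ when it acts on an expression containing $\lambda$, and
with $\partial_j$ otherwise. It acts on fields with
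$\lambda(x+2\pi e_j)=s_j\lambda(x)$. For $s=(1,1,1)$ it is the continuum
$B$.

We call a solution of the continuum constraints \emph{regular} if
$\pi^{ij}$ is everywhere definite and the eight elliptic operators $B^s$
have trivial kernel. This is an open condition in $C^3$ and involves no
smallness. Examples are given in Section~\ref{examples}.

To measure errors, assign the \emph{level} $|\alpha|$ to $D^\alpha q$ and
$D^\alpha\lambda$, and the level $|\alpha|+1$ to $D^\alpha\pi$. Let $J_ku$
list the variables of level $k$, and $Ju$ those of level at most two. For
$U=\sum\hat U_me^{im\cdot x}$, with $|m_j|<L/2$ and $|m|=\sum_j|m_j|$, put
\[
|U|_{d,\rho}=\sum_m(1+|m|)^de^{\rho|m|}|\hat U_m|,\qquad
\|u\|_\rho=|Ju|_{1,\rho},\qquad [u]_\rho=|Ju|_{2,\rho}.
\]
For $\rho>0$ these norms control all spatial differences uniformly. The
continuum norms are defined likewise, and restriction to the lattice does
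not increase them. We leave that restriction implicit.

\begin{theorem}\label{main}
Let $\bar u=(\bar z,\bar\lambda)$ be real analytic, with $\bar z$ regular
and $\bar N>0$. There are $\rho_0,\nu_0>0$ with the following property. For
each $\nu\in(0,\nu_0]$ there are $T,\delta,C>0$ and a smooth vacuum solution
$v(t)$, $0\le t\le T$, with $v(0)=\bar u$, such that for all large odd $L$:
\begin{enumerate}
\item[(a)] There are real lattice data $u_0$ with $\phi(z_0)=0$ and
$\|u_0-\bar u\|_{\rho_0}\le Ca$.
\item[(b)] Any real $u_0$ with $\phi(z_0)=0$ and
$\|u_0-\bar u\|_{\rho_0}\le\delta$ extends to a real solution of
(\ref{eom}) for $nh\le T$, with positive metric and lapse, and
\[
\|u_n-v(nh)\|_{\rho_0/4}\le C\big(a+\|u_0-\bar u\|_{\rho_0}\big).
\]
It is the only extension inside a $\|\cdot\|_0$-ball about $\bar u$ whose
radius is independent of $a$.
\item[(c)] For $n\ge1$, on an open neighborhood of $(q_n,\Pi_n)$ in
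$\mathbb R^{12L^3}$, the equations determine the lapse and shift as analytic
functions of $(q,\Pi)$, and the time step is a canonical transformation.
\end{enumerate}
\end{theorem}

The lapse and shift of $v$ can be chosen freely only at $t=0$. Their later
behavior is described by the next result, which needs neither analyticity
nor regularity.

\begin{theorem}\label{gauge}
Consider solutions of (\ref{eom}) with $a\to0$ whose trigonometric
interpolants are bounded in every $C^k(T^3)$, uniformly in $n$ and $a$.
Suppose that they converge uniformly to a continuous $v(t)$ with positive
metric. Then $v$ solves the vacuum equations, and also
\begin{equation}\label{law}
\frac{d}{dt}(B\lambda)=\frac12\phi_{\pi\pi}(\dot\pi,\dot\pi)
-\frac12\phi_{qq}(\dot q,\dot q).
\end{equation}
\end{theorem}

\section{An evolution equation for the multipliers}

The Poisson bracket of $\phi$ with $\langle\lambda,\phi\rangle$ is
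$B\lambda-B^*\lambda$. In the continuum, Dirac's algebra \cite{Dirac} says
that it equals $S\phi$, where
\[
(S\phi)_0=D_j(\beta^j\phi_0+Nq^{jk}\phi_k)+q^{jk}\phi_jD_kN,\qquad
(S\phi)_i=D_j(\beta^j\phi_i)+\phi_jD_i\beta^j+\phi_0D_iN .
\]
On the lattice there is an anomaly,
\[
\cA(u)=B\lambda-B^*\lambda-S\phi .
\]
Split $S=S_\perp+S_\parallel$, where $S_\perp\phi=((S\phi)_0,0)$ and
$S_\parallel\phi=(0,(S\phi)_i)$, and define
\begin{equation}\label{Y}
Y(u)=B\lambda-S_\parallel\phi
=\big((B\lambda)_0,\ (B^*\lambda)_i+\cA_i\big).
\end{equation}
We also need the two Taylor remainders
\[
\cK(u)=\tfrac12\phi_{\pi\pi}(P\lambda,P\lambda),\qquad
\cR(u)=\int_0^1(1-\theta)\,\phi_{qq}(q+\theta hQ\lambda,\pi)
(Q\lambda,Q\lambda)\,d\theta .
\]
Their spatial components vanish, since $\phi_i$ is bilinear.

Let a prime denote the next instant, and define $\cF(u,u')$ by
\begin{align*}
\cF_1&=q'-q-hQ\lambda,\\
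\cF_2&=\pi'-\pi-hP'\lambda',\\
\cF_3&=Y(u')-Y(u)+\cA(u)-h\cK(u')+h\cR(u).
\end{align*}
Suppose that $\cF_1=\cF_2=0$. We can expand $\phi(q',\pi)$ about $z'$, using
that $\phi$ is quadratic in $\pi$, and also about $z$. This gives
\begin{equation}\label{taylor}
\phi(z')-hB'\lambda'+h^2\cK(u')=\phi(q',\pi)
=\phi(z)-hB^*\lambda+h^2\cR(u).
\end{equation}
Substituting $B'\lambda'=Y(u')+S'_\parallel\phi(z')$ and
$B^*\lambda=Y(u)-S_\perp\phi(z)-\cA(u)$, we obtain the exact identity
\begin{equation}\label{key}
(1-hS'_\parallel)\,\phi(z')=(1+hS_\perp)\,\phi(z)+h\cF_3 .
\end{equation}
Hence (\ref{eom}) implies $\cF(u_n,u_{n+1})=0$. The converse holds if
$\phi(z_0)=0$ and $1-hS'_\parallel$ is invertible at each step.

\begin{proof}[Proof of Theorem~\ref{gauge}]
By interpolation the convergence holds in every $C^k(T^3)$. On a family
bounded in all these norms, replacing $D_j$ by $\partial_j$ changes each of
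our expressions by $O(a^2)$. In particular $\phi=0$ in the limit, and
$\cA(u_n)=O(a^2)$. Sum $\cF(u_n,u_{n+1})=0$ over $n<t/h$. The differences
telescope, the anomalies add up to $O(a^2/h)\to0$, and the other terms are
Riemann sums. Since $Y=B\lambda$ when $\phi=0$, the limit is the integrated
form of the evolution equations and of (\ref{law}).
\end{proof}

To solve $\cF=0$ we need estimates that also hold at the lattice scale. Say
that an expression has \emph{order} $k\ge1$ if it has the form
\[
f+g\cdot J_ku .
\]
Here $J_ku$ is taken at the site itself, while $f$ and $g$ are analytic
functions, independent of $a$, of the variables of lower level at finitely
many nearby sites. They need only be defined when the metrics at those sites
are close to one positive matrix. The exact rules
\begin{equation}\label{rules}
D_j(UV)=M_jU\,D_jV+D_jU\,M_jV,\qquad
D_jf(U)=\int_0^1df\big((1-\theta)U_-+\theta U_+\big)\,d\theta\cdot D_jU
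\end{equation}
show that $D_j$ takes a function of $(q,\lambda)$ at one site to an
expression of order one, and takes order $k$ to order $k+1$. In particular
the variables of top level are never translated. We say that we are \emph{on
the diagonal} when the variables at the nearby sites are set equal to those
at the site itself. There (\ref{rules}) become the Leibniz and chain rules,
so each expression becomes its continuum counterpart.

From the explicit formulas, $Q\lambda$ has order one, and $P\lambda$ and
$\phi$ have order two. It follows that $B\lambda$, $B^*\lambda$, $S\phi$,
$\cK$ and $\cR$ have order three, with $h$ as an extra analytic argument in
$\cR$. Two further facts will be used.
\begin{itemize}
\item The expressions $(B\lambda)_0=2G(\pi,P\lambda)$ and
$(B^*\lambda)_i=-\phi_i(Q\lambda,\pi)$ contain no variable of level three.
\item In $\cA=f+g\cdot J_3u$ both $f$ and $g$ vanish on the diagonal.
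Indeed, Dirac's algebra holds for all fields, and the derivatives of a field
at a point are arbitrary.
\end{itemize}

In the three lemmas below, $\bar u$ is as in Theorem~\ref{main}, $\rho_0$ is
small, $0\le\rho\le\rho_0$, $\nu\le1$ and $L$ is large. Constants do not
depend on $a$, $\nu$ or $\rho$, and we often omit the index $\rho$.

\begin{lemma}\label{bounds}
There is $r>0$ such that the expressions above are holomorphic on the
complex ball $\|u-\bar u\|<r$. On this ball,
\[
|\mathcal E(u)|_1\le C(1+[u]),\qquad |\cA(u)|_1\le Ca[u],\qquad
|Y(u)|_1\le C,\qquad a[u]\le C,
\]
where $\mathcal E$ is any of $\cK$, $\cR$, $D^\alpha Q\lambda$ with
$|\alpha|\le2$, or $D^\alpha P\lambda$ with $|\alpha|\le1$.
\end{lemma}

\begin{proof}
The norms $|\cdot|_0$ and $|\cdot|_1$ are submultiplicative and translation
invariant. They satisfy
\[
|UV|_1\le|U|_1|V|_0+|U|_0|V|_1,\quad |D_jU|_d\le|U|_{d+1},\quad
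|U_\pm-U|_d\le a|U|_{d+1}\le C|U|_d .
\]
The last inequality gives $a[u]\le C$.

Each argument of $f$ or $g$ equals the corresponding continuum derivative of
$\bar u$ at $x$ plus a field $U$ with $|U|_1\le r+Ca$. Expand
$f=\sum_\alpha f_\alpha(x)U^\alpha$. If $\rho_0$ is small, Cauchy's
estimates on the strip $|\mathrm{Im}\,x_j|\le2\rho_0$ give
$|f_\alpha|_1\le C^{1+|\alpha|}$. So for small $r$ the functions $f$, $g$
and their first derivatives are holomorphic in $u$ and bounded in
$|\cdot|_1$. The bound on $\mathcal E$ follows from $|J_3u|_1\le C[u]$.

For $\cA$, subtract the values of $f$ and $g$ on the diagonal, which are
zero. This gives $|f|_d+|g|_d\le Ca|Ju|_{d+1}$ for $d=0,1$. Therefore
\[
|\cA|_1\le|f|_1+|g|_1|J_3u|_0+|g|_0|J_3u|_1\le Ca[u]\,(1+\|u\|).
\]
The bound on $Y$ follows from its second form in (\ref{Y}).
\end{proof}

We take $r$ so small that real fields in the ball have positive metric and
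lapse.

\section{Solving for the lapse and the shift}

Regularity makes the lattice operator $B$ invertible, uniformly in the
spacing.

\begin{lemma}\label{inverse}
At $z=\bar z$ we have
$\sum_{|\alpha|\le2}|D^\alpha\lambda|_{1,\rho}\le C|B\lambda|_{1,\rho}$.
\end{lemma}

\begin{proof}
On $e^{im\cdot x}$ the operator $D_j$ acts as
$i\sigma_j=i\sin(am_j)/a$, and $M_j$ acts as $c_j=\cos(am_j)$. Put
$w(m)=1+\sum_j|\sigma_j|$ and $n_k(\lambda)=\sum_mw^k|\hat\lambda_m|$. Then
$w(m+l)\le(1+|l|)\,w(m)$ and $aw\le C$.

Move all coefficients in $B$ to the left with the first rule in
(\ref{rules}). The new coefficients are built from differences and averages
of analytic functions, so they are within $O(a^2)$ of their continuum
values. By (\ref{bianchi}), the coefficients of the third differences of
$\lambda$ are $O(a^2)$, while $D_j$ has norm at most $1/a$. Hence
$B=\Op(b)+O(a)$ as an operator between the norms in the statement, where
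\[
\Op(b)\,e^{im\cdot x}=b(x,m)\,e^{im\cdot x}.
\]
The matrix $b$ is a polynomial in $c$ and $\sigma$ with analytic
coefficients independent of $a$. It has degree two in $\sigma$, and its part
of degree two has the form (\ref{symbol}) with $\xi=\sigma$. Its Fourier
coefficients in $x$ obey $|\hat b(l,m)|\le Ce^{-\mu|l|}w(m)^2$ for some
$\mu>0$. It suffices to treat $\Op(b)$.

We first construct an approximate inverse. Let
$\tilde b=b_2\mp2\,\mathrm{diag}(1,\bar q_{ij})$, with the upper sign if
$\bar\pi$ is positive. By the triangular form, $\chi=\tilde b^{-1}$ exists
and is $O(w^{-2})$. This bound, like the other symbol bounds in this
paragraph, holds for all $x$-derivatives. Since
$\tilde b(x,m+l)-\tilde b(x,m)=O((1+|l|)^2w(m))$, the resolvent identity
gives
\[
\chi(x,m+l)-\chi(x,m)=O\big((1+|l|)^4w(m)^{-3}\big).
\]
The symbol of $\Op(\chi)\Op(b)$ is therefore
\[
\sum_l\chi(x,m+l)\,\hat b(l,m)\,e^{il\cdot x}=\chi b+O(w^{-1})=1+O(w^{-1}).
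\]
An operator with symbol $O(w^{-j})$ is bounded from $n_{2-j}$ to $n_2$, as
one sees by applying it to single Fourier modes. Thus
\begin{equation}\label{apriori}
n_2(\lambda)\le Cn_0(\Op(b)\lambda)+Cn_1(\lambda).
\end{equation}

Next we remove the last term. If that were impossible, there would be a
sequence $a\to0$ with $n_2(\lambda^a)=1$ and $n_0(\Op(b)\lambda^a)\to0$. By
(\ref{apriori}), $n_1(\lambda^a)$ stays away from zero. The modes with $w>R$
contribute at most $1/R$ to it, so for some fixed $R$ the contribution of
the modes with $w\le R$ stays away from zero too. These modes have the form
\[
m=\tfrac L2\varepsilon+\xi\pmod L,\qquad \varepsilon\in\{0,1\}^3,\qquad
\xi\in\mathbb Z^3+\tfrac12\varepsilon,
\]
with $\xi$ in a fixed bounded set. Pass to a subsequence on which
$\hat\lambda^a_{L\varepsilon/2+\xi}$ converges for every $\varepsilon$ and
$\xi$, and call the limits $\hat\lambda^\varepsilon_\xi$. They are not all
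zero. By Fatou's lemma,
$\lambda^\varepsilon=\sum_\xi\hat\lambda^\varepsilon_\xi e^{i\xi\cdot x}$ is
of class $C^2$.

Put $s_j=(-1)^{\varepsilon_j}$. At fixed $\xi$ we have $c_j\to s_j$ and
$\sigma_j\to s_j\xi_j$, so $b$ tends to the full symbol of $B^s$. Dominated
convergence in $\sum_l\hat b(l,m-l)\hat\lambda^a_{m-l}$ now gives
$B^s\lambda^\varepsilon=0$. Each $\lambda^\varepsilon$ is smooth by
ellipticity and has the periodicity required for $B^s$. This contradicts
regularity. Hence $n_2(\lambda)\le Cn_0(\Op(b)\lambda)$ for large $L$.

Finally, conjugate with the weight $(1+\eta|m|)e^{\rho|m|}$, where $m$ is
reduced modulo $L$. This changes $\Op(b)$ by an operator whose norm from
$n_2$ to $n_0$ is at most
$C\sum_le^{-\mu|l|}(e^{(\eta+\rho)|l|}-1)$. For small fixed $\eta$ and
$\rho_0$ the change can be absorbed, and the lemma follows.
\end{proof}

We can now construct the time step. We measure $\cF_1$ and $\cF_2$ as $q$
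and $\pi$ are measured in $\|\cdot\|$, and $\cF_3$ in $|\cdot|_1$. The sum
is written $\|\cF\|$.

\begin{lemma}\label{step}
There are $\nu_0,C_1>0$ and $0<r_2<r_1<r$ such that the following holds for
$\nu\le\nu_0$. If $\|u-\bar u\|\le r_2$ and $\|y\|\le r_2$, the equation
$\cF(u,u')=y$ has exactly one solution with $\|u'-\bar u\|\le r_1$. For
every $\tilde u$ in this last ball,
\begin{equation}\label{residual}
\|u'-\tilde u\|\le C\|\cF(u,\tilde u)-y\| .
\end{equation}
Write $u'=\Psi(u)$ when $y=0$. If $u$ and $v$ lie within $r_2/4$ of $\bar u$
in $\|\cdot\|_\rho$, and $\tilde\rho=\rho-C_1a\ge0$, then
\begin{equation}\label{stable}
\|\Psi(u)-\Psi(v)\|_{\tilde\rho}\le
e^{C_1a(1+[v]_{\tilde\rho})}\,\|u-v\|_\rho .
\end{equation}
\end{lemma}

\begin{proof}
With $\cG(u)=(q,\pi,Y(u))$ we have
\[
\cF(u,u')=\cG(u')-\cG(u)+\big(0,0,\cA(u)\big)
-h\big(Q\lambda,\ P'\lambda',\ \cK(u')-\cR(u)\big).
\]
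By Lemma~\ref{bounds}, $\cG$ is holomorphic and bounded on the ball of
radius $r$, and the last term is holomorphic and bounded by $C\nu$.

The derivative $\mathcal M=d\cG(\bar u)$ is block triangular, with diagonal
blocks $1$, $1$ and $\partial_\lambda Y$. The lattice constraints at
$\bar z$ are $O(a^2)$, so the first form in (\ref{Y}) gives
$\partial_\lambda Y=B+O(a)$. This block is a square matrix, and
Lemma~\ref{inverse} yields $\|\mathcal M^{-1}\|\le C$. On the balls of
radius $r_1\le r/2$, Cauchy's estimates give
$\|\partial_{u'}\cF-\mathcal M\|\le C(r_1+\nu)$. For small $r_1$ and $\nu_0$
the map
\[
u'\mapsto u'-\mathcal M^{-1}\big(\cF(u,u')-y\big)
\]
therefore has Lipschitz constant at most $1/2$. It preserves the ball of
radius $r_1$ if $r_2$ and $a$ are small, because
$\|\cF(u,\bar u)\|\le C(r_2+a)$. This proves existence, uniqueness and
(\ref{residual}). The solution is holomorphic in $u$. By uniqueness it is
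real for real data and does not depend on $\rho$.

Put $\Phi(u)=\Psi(u)-u$. Taking $\tilde u=u$ in (\ref{residual}) and using
Lemma~\ref{bounds}, we get
\begin{equation}\label{small}
\|\Phi(u)\|\le Ca\,(1+[u]).
\end{equation}
Let $e=u-v\ne0$ and $R=3r_2/(4\|e\|)\ge3/2$, with all norms at radius
$\tilde\rho$. The function $\zeta\mapsto\Phi(v+\zeta e)$ is holomorphic for
$|\zeta|<R$ and bounded there by $Ca(1+[v]+R[e])$. Schwarz's lemma gives
\[
\|\Phi(u)-\Phi(v)\|\le\frac{2Ca}{R}\big(1+[v]+R[e]\big)
\le C_1a\big([e]+[v]\,\|e\|\big),
\]
with $C_1$ independent of the radius. Now (\ref{stable}) follows mode by
mode from
$1+C_1a(1+|m|+[v])\le e^{C_1a(1+[v])}e^{C_1a|m|}$.
\end{proof}

On these balls $hS_\perp$ and $hS_\parallel$ have norm at most $C\nu$ in
$|\cdot|_1$. We decrease $\nu_0$ so that $1-hS_\parallel$ is invertible.
Then (\ref{key}) shows that $\Psi$ preserves $\phi=0$.

\section{Convergence}

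We now prove Theorem~\ref{main}. Fix $\nu\le\nu_0$; from here on constants
may depend on it. For an analytic function $U$ and $\rho<\rho'$ we have
$|D_jU-\partial_jU|_{d,\rho}\le Ca^2|U|_{0,\rho'}$. Applying this repeatedly
shows that, on analytic fields, each of our expressions is within $O(a^2)$
of its continuum counterpart at any smaller radius.

\emph{Initial data.} Apply Lemma~\ref{step} with $u=\tilde u=\bar u$ and
\[
y=\big(0,\,0,\,-h^{-1}(1+hS_\perp)\phi(\bar z)\big)=O(a),
\]
and call the solution $u_0$. Then (\ref{key}) gives $\phi(z_0)=0$, and
(\ref{residual}) gives $\|u_0-\bar u\|_{\rho_0}\le Ca$. This proves (a).

\emph{Existence.} Given $u_0$ as in (b), define $u_{n+1}=\Psi(u_n)$. Put
$\rho_n=\rho_0-C_1na$ and $\Delta_n=\|u_n-\bar u\|_{\rho_n}$. As long as
$\Delta_n\le r_2/4$ and $\rho_{n+1}\ge0$, (\ref{stable}) and (\ref{small})
give
\[
\Delta_{n+1}\le e^{Ca}\Delta_n+Ca,\qquad\text{hence}\qquad
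\Delta_n\le e^{Cna}(\delta+Cna).
\]
Since $na\le T/\nu$, we can choose $\delta$ and $T$, independently of $a$,
so that
\begin{equation}\label{trapped}
\Delta_n\le r_2/4\quad\text{for }nh\le T,\qquad C_1T/\nu\le\rho_0/8 .
\end{equation}
The $u_n$ are real and solve (\ref{eom}), and their metric and lapse are
positive. Every solution of (\ref{eom}) satisfies $\cF=0$, so uniqueness
follows step by step from Lemma~\ref{step} with $\rho=0$.

\emph{The limit.} Start from the data of (a). Interpolate $u_n$
trigonometrically in space and linearly in time. By (\ref{trapped}) the
interpolants are bounded at radius $7\rho_0/8$. By (\ref{small}) they are
uniformly Lipschitz in time at radius $3\rho_0/4$. By the Arzel\`a--Ascoli
theorem a subsequence converges uniformly to some $v$ with $v(0)=\bar u$.
Fatou's lemma shows that $\|v(t)-\bar u\|_{7\rho_0/8}\le r_2/4$ in the
continuum norm, and that $v$ is Lipschitz at radius $3\rho_0/4$. By
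Theorem~\ref{gauge}, $v$ solves the vacuum equations and (\ref{law}).

The limit is also smooth in time. On the constraint surface the continuum
$B$ is symmetric and, by (\ref{Y}), its coefficients involve only variables
of level at most two. It is elliptic and invertible at $\bar z$, hence also
along $v$ if $r$ was chosen small. If $v$ is $C^k$ in time, the equations
make $z$ and $B\lambda$ of class $C^{k+1}$, and then so is
$\lambda=B^{-1}(B\lambda)$.

\emph{The error.} Put $v_n=v(nh)$. Integrate the continuum equations over
one step, replace each integral by $h$ times an endpoint value, and replace
derivatives by differences. Each replacement costs $O(a^2)$, so
$\|\cF(v_n,v_{n+1})\|_{\rho_0/2}\le Ca^2$. By (\ref{residual}),
$\|\Psi(v_n)-v_{n+1}\|_{\rho_0/2}\le Ca^2$. This holds for every large odd
$L$, whether or not it belongs to the subsequence. For any solution as in
(b), put $\Delta'_n=\|u_n-v_n\|_{\rho_0/2-C_1na}$. Since
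$[v_n]_{\rho_0/2}\le C$, (\ref{stable}) gives
\[
\Delta'_{n+1}\le e^{Ca}\Delta'_n+Ca^2,\qquad\text{hence}\qquad
\Delta'_n\le C(\Delta'_0+a).
\]
This completes (b).

\emph{Absence of constraints.} Given $(q,\Pi)$, a step consists of solving
\begin{equation}\label{canon}
\pi-hP\lambda=\Pi,\qquad\phi(q,\pi)=0
\end{equation}
for $(\pi,\lambda)$, and setting $(q',\Pi')=(q+hQ\lambda,\pi)$. We show that
the Jacobian of (\ref{canon}) in $(\pi,\lambda)$ is invertible at $u_n$.
Regard $\cF(u_{n-1},\cdot)$ as a function of $(\pi,\lambda)$ at $q=q_n$, so
that $\cF_1=0$. The first equation in (\ref{canon}) is $\cF_2=0$. It defines
a manifold, because $\partial_\pi\cF_2=1+O(\nu)$. On this manifold
(\ref{key}) reads $h\cF_3=(1-hS_\parallel)\phi$. A null vector of the
Jacobian is tangent to the manifold and annihilates $d\phi$. Since
$\phi(z_n)=0$, it annihilates $d\cF_3$ as well. But $\partial_{u'}\cF$ is
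invertible, so the vector is zero.

The implicit function theorem now gives $(\pi,\lambda)$ as analytic
functions on an open set of $(q,\Pi)$. There (\ref{action}) satisfies
$d\mathcal L=\langle\Pi',dq'\rangle-\langle\Pi,dq\rangle$, so the step is
canonical, as in \cite{DiGaPu}. This proves (c). \qed

\section{Examples}\label{examples}

Take $\Lambda=0$ and a non-flat Kasner universe,
$q_{jj}=\tau^{2p_j}$ with $\sum p_j=\sum p_j^2=1$. All $p_j$ are less than
one, so $\pi$ is negative definite. The exponents are the roots of
$p^3-p^2-p_1p_2p_3$, and exactly one is negative. Therefore
\[
p_j^2(1-p_j)=\gamma:=-p_1p_2p_3>0\qquad(j=1,2,3).
\]
The operator $B$ has constant coefficients. To compute its full symbol at
time $\tau$, rescale the coordinates so that $q_{ij}=\delta_{ij}$. At unit
lapse we then have $\dot q_{jj}=2p_j/\tau$, $\pi^{jj}=(p_j-1)/\tau$ and
$\dot\pi^{jj}=2p_j(1-p_j)/\tau^2$. With $W=2\sum_j(1-p_j)\xi_j^2/\tau$,
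formula (\ref{B}) gives
\[
B_{00}=W+\frac{12\gamma}{\tau^3},\qquad
B_{0j}=\overline{B_{j0}}=\frac{4ip_j(1-p_j)\xi_j}{\tau^2},\qquad
B_{jk}=W\delta_{jk}.
\]
For $\xi\ne0$ the Schur complement of the shift block is
\[
B_{00}-W^{-1}\sum_j|B_{0j}|^2=W+\frac{4\gamma}{\tau^3}>0 .
\]
So $B(\xi)$ is positive definite for every real $\xi\neq0$. The seven
doubler operators are invertible, because their wave vectors have a
half-integer component. The kernel of $B$ itself consists of the constant
shifts.

Call $u$ \emph{parity symmetric} if $q$, $\pi$ and $N$ are even under
$x\mapsto-x$ and $\beta$ is odd. This excludes constant shifts, so $B$ is
invertible on parity symmetric multipliers.

\begin{proposition}
Every non-flat Kasner slice $z^0$ is a limit of regular analytic data.
\end{proposition}

\begin{proof}
Let $\kappa$ be the symmetric matrix with zero diagonal and
$\kappa_{23}=\cos x^1$, $\kappa_{31}=\cos x^2$, $\kappa_{12}=\cos x^3$. Since
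$z^0$ is diagonal and $\kappa_{jk}$ does not depend on $x^j$ or $x^k$, we
have $\phi_q\kappa=\phi_\pi\kappa=0$ at $z^0$. We look for solutions of the
constraints of the form
\[
z^\epsilon=(q^0+\epsilon\kappa,\ \pi^0+\epsilon\kappa+P^0\eta),
\]
with $\eta$ a parity symmetric multiplier. The momentum is differentiated in
$\phi$ only through $\partial_j\pi^{jk}$. By (\ref{bianchi}),
$\phi(z^\epsilon)$ therefore contains at most two derivatives of $\eta$. It
is an analytic function of $(\epsilon,\eta)$ from the norm
$|\eta|_{2,1}$ to the norm $|\phi|_{0,1}$, with $\phi_0$ even and $\phi_i$
odd. Its derivative in $\eta$ at the origin is $B$, which is invertible
between these spaces. The implicit function theorem gives a solution with
$\eta=O(\epsilon^2)$.

For small $\epsilon$ the momentum stays definite and the doubler operators
stay invertible. So does the block of the symmetric operator $B$ on the
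orthogonal complement of the constant shifts. For a constant shift $\beta$
we have $Q\beta=\beta^j\partial_jq$ and $P\beta=\beta^j\partial_j\pi$. Using
$\phi_\pi\kappa=0$ we find
\[
B\beta=O(\epsilon^2),\qquad
\langle\beta,B\beta\rangle
=\epsilon^2\!\int\sum_{k,l}(\beta^j\partial_j\kappa_{kl})^2+O(\epsilon^3)
=(2\pi)^3\epsilon^2\sum_j(\beta^j)^2+O(\epsilon^3).
\]
The Schur complement on the constant shifts differs from this form by
$O(\epsilon^4)$. It is positive for small $\epsilon\ne0$, so $B$ is
invertible.
\end{proof}

Regular data have no Killing vectors, since a Killing vector gives
$\lambda\ne0$ with $Q\lambda=P\lambda=0$ \cite{Mo}. Regularity also extends
along families. The $B^s$ have index zero, as one sees by deforming
(\ref{symbol}) to a scalar symbol. Consider an analytic curve of solutions
of the constraints with definite momentum that contains one regular point.
By the analytic Fredholm theorem, all its points are regular except for
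isolated ones.

Near Kasner the time of convergence can be made as long as we wish. For a
homogeneous lapse and zero shift, (\ref{law}) is equivalent to the constancy
of $\dot\pi^{ij}\dot q_{ij}=12\gamma N^2/\tau^2$; see (\ref{geodesic})
below. We therefore write the Kasner solution as $u_K(t)$, with
$\tau=N=e^t$.

\begin{theorem}\label{long}
Fix a non-flat Kasner solution and any $T>0$. For every sufficiently small
$\nu$ there are $\rho_0,\delta>0$ with the following property. Let $\bar u$
be real and parity symmetric, satisfy the continuum constraints, and have
$\|\bar u-u_K(0)\|_{2\rho_0}\le\delta$. Then (a) and (b) of
Theorem~\ref{main} hold on all of $[0,T]$ for parity symmetric lattice
fields, with uniqueness in balls about $u_K(nh)$.
\end{theorem}

\begin{proof}
The equations respect parity, so we may work in that class. Apply
Lemmas~\ref{bounds}--\ref{step} with $u_K(t)$ as the center of the balls.
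The coefficients $f_\alpha$ in Lemma~\ref{bounds} are now constants. The
lattice $B$ is the Fourier multiplier $B(\sigma(m))$. Since $L$ is odd,
$\sum_j|\sigma_j|\ge1/\pi$ for $m\neq0$, and at $m=0$ only the lapse is
present. So Lemma~\ref{inverse} follows from the positivity found above.
Consequently the three lemmas hold for \emph{every} $\rho\ge0$, with $r_1$,
$r_2$, $\nu_0$ and $C_1$ independent of $\rho$ and of $t\in[0,T]$.

Choose $\rho_0=8C_1T/\nu$ and construct the initial data as before. Put
$\Delta_n=\|u_n-u_K(nh)\|_{\rho_n}$. Because $u_K$ solves (\ref{law}), it
satisfies $\cF=0$ up to $O(a^2)$, and
\[
\Delta_{n+1}\le e^{Ca}\Delta_n+Ca^2 .
\]
Thus (\ref{trapped}) holds on $[0,T]$ when $\delta$ and $a$ are small. The
construction of $v$ and the error estimate used only (\ref{trapped}), the
lemmas, and the invertibility of the continuum $B$. They carry over with the
moving center.
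\end{proof}

The data $z^\epsilon$ qualify for small $\epsilon$, and they depend on all
three coordinates. Since $\int^\infty\tau^{-p_j}d\tau$ diverges, the theorem
covers any prescribed number of light crossing times.

Our last example shows that some hypothesis on the data is necessary. Take a
flat slice of flat space-time, $q_{ij}=\delta_{ij}$ and $\pi=0$, with zero
initial shift. At $t=0$ we have $\dot q=0$ and
$\dot\pi^{kl}=E^{ijkl}\partial_i\partial_jN$. Since
$(B\lambda)_0=2G(\pi,\dot\pi)$, equation (\ref{law}) at $t=0$ reads
$2G(\dot\pi,\dot\pi)=G(\dot\pi,\dot\pi)$. This means
\[
\sum_{i,j}(\partial_i\partial_jN)^2=\Big(\sum_j\partial_j^2N\Big)^2 .
\]
The lapse $N=3+\cos x^1+\cos x^2$ violates this condition. No family of
lattice solutions converges, in the sense of Theorem~\ref{gauge}, to a limit
with these initial values.

\section{Some conceptual consequences}

Equation (\ref{law}) has a geometric meaning. On the constraint surface
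$B=B^*$, so $2B\lambda=\phi_\pi\dot\pi-\phi_q\dot q$. When we differentiate
this along a smooth solution the mixed second derivatives of $\phi$ cancel,
and (\ref{law}) becomes
\begin{equation}\label{geodesic}
Q^*\ddot\pi+P^*\ddot q=0 .
\end{equation}
Deforming a slice inside a fixed vacuum space-time changes its data by
$(\delta q,\delta\pi)=(Q\eta,P\eta)$. Under such deformations,
(\ref{geodesic}) is the Euler--Lagrange equation of
$\int\langle\dot\pi,\dot q\rangle\,dt$. The lattice therefore selects the
foliations that are geodesics of the possibly indefinite metric
\[
\int_{T^3}\delta\pi^{ij}\delta q_{ij}=\langle\eta,B\eta\rangle
\]
on the space of slices. This is a nonlinear analogue of the consistency
conditions that fix the background gauge in perturbative Regge calculus
\cite{DiHo}.

Two conservation laws follow. Pairing (\ref{geodesic}) with $\lambda$ shows
that $\int\dot\pi^{ij}\dot q_{ij}$ is constant. The spatial components of
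(\ref{law}) say that $(B\lambda)_i$ is constant at each point. The second
law corresponds to the conservation of the diffeomorphism generator that
Gambini and Pullin found when only time is discrete \cite{semi}.

We can also identify the extra degrees of freedom discussed in
\cite{review}. By (\ref{taylor}), the constraint functions evaluated on the
canonical variables are
\[
\phi(q_n,\Pi_n)=-hB_n\lambda_n+h^2\cK(u_n).
\]
Their four small values per site thus encode the lapse and shift. In
Theorem~\ref{main} the initial lapse and shift can be chosen freely. Since
regularity is an open condition, the initial slice can also be moved by any
small analytic deformation. These eight functions label different lattice
solutions that approximate the same space-time. They match the difference
between the twelve phase space dimensions per site of the lattice and the
four per point of general relativity.

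\section{Summary}

For an open set of analytic initial data without symmetries, the consistent
discretization of general relativity has a locally unique real branch with
positive lapse. On this branch it is a canonical theory without constraints,
and it converges to the Einstein evolution in a gauge given by a geodesic
equation. This establishes, for such data, the classical premise of the
program of \cite{review}. The convergence theorem assumes analyticity and,
away from the Kasner solutions, is local in time. Whether the scheme
converges for data that are merely smooth, and what happens when the
foliation reaches a slice that is not regular, remain open. The continuum
limit of the quantized theory has not been addressed here.

\end{document}
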